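\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\om}{\omega}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\Kb}{\overline{K}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title{Invariant webs and commutative algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Favre and Pereira that a rational surface map of positive algebraic entropy preserving a $k$-web, $k\ge3$, is Latt\`es-like. The Albanese map of a space of closed $1$-forms takes the place of the birational classification of foliations.
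\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{FP2}, Favre and Pereira described the rational surface maps of positive algebraic entropy that preserve a $k$-web with $k\ge3$. They deduced their theorem from the classifications of foliations invariant by birational maps \cite{CF} and by non-invertible maps \cite{FP1}. These depend in turn on the classification of foliated surfaces by Kodaira dimension, due to Brunella, McQuillan and Mendes. This note gives a proof that uses none of these results.

\subsection{Terminology}
Let $\phi:X\dto X$ be a dominant rational self-map of a smooth connected complex projective surface. We write $e(\phi)$ for its topological degree, $\lambda(\phi)$ for its first dynamical degree, and
\[
h(\phi)=\log\max\{e(\phi),\lambda(\phi)\}
\]
for its \emph{algebraic entropy}.

A \emph{$k$-web} on $X$ is a rational symmetric $k$-differential with $k$ distinct linear factors at a general point, taken up to multiplication by a rational function. It is \emph{parallelizable} if, in suitable analytic coordinates near a general point, it consists of $k$ families of parallel lines.

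The map $\phi$ is \emph{Latt\`es-like} if some normal birational model of $X$ has a dense $\phi$-invariant Zariski open subset $\cU\simeq\C^2/\Gamma$, where $\Gamma$ is a discrete group of affine transformations acting properly on $\C^2$, and $\phi|_\cU$ lifts to an affine map of $\C^2$. The change of model is made in the course of the proof in \cite[\S4.2]{FP2}, and it cannot be avoided (Remark~\ref{R:model}).

\subsection{Main result}
The following is \cite[Theorem~A]{FP2}.

\begin{THM}\label{T:A}
Let $\phi:X\dto X$ be a dominant rational map with $h(\phi)>0$, and let $\cW$ be a $\phi$-invariant $k$-web with $k\ge3$. Then $\phi$ is Latt\`es-like, $\cW$ is parallelizable, and there is a one-parameter family of $\phi$-invariant webs.
\end{THM}

The idea is to build a group directly from the web. We show that, on a finite cover of $X$, the web is defined by closed rational $1$-forms spanning a canonical two-dimensional space $V$. Integrating $V$ gives a rational map to a commutative algebraic group $G$, on which $\phi$ acts by an affine map. Positive entropy forces $\dim G=2$, and we conclude by removing the branch curve. Since $V$ is canonical, the construction applies at once to $\phi$ itself and to the Galois group of the cover. Birational and non-invertible maps are treated together.

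Besides basic facts on dynamical degrees, the proof uses only classical results on $H^1$, algebraic groups and finite covers. They are stated where they are needed.

Several ingredients are borrowed. The passage to a Galois cover, the normalized forms of \S\ref{S:coframe} and the statement of Lemma~\ref{L:const} come from \cite[\S3.1 and \S4.1]{FP2}. The connection and curvature of a $3$-web go back to Blaschke and Dubourdieu, see \cite[Chapter~1]{PP}. The count of zeros in Lemma~\ref{L:fibre} is familiar from the theory of Latt\`es maps \cite{Mi}. For generalized Albanese varieties see \cite{Se,FW,KR}.

The work closest in method is that of Lo Bianco, Pereira, Rousseau and Touzet \cite{LPRT}. They use Albanese maps to prove that a map with a Zariski dense orbit is Latt\`es-like when it preserves a purely transcendental, transversely projective foliation of codimension one. Proposition~\ref{P:alb} is a variant of the construction in their \S8. Their argument relies on the structure theory of transversely projective foliations, on reduction of singularities of foliations, and on Kawamata's characterization of semi-abelian varieties. None of these is needed here.

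\subsection{Outline of the paper}
Section~\ref{S:basics} contains two tools that do not involve webs: a lemma on invariant fibrations, and the Albanese map of a space of closed forms. The space $V$ is constructed in Section~\ref{S:V}. Theorem~\ref{T:A} is proved in Section~\ref{S:proof}.

\section{Basics on invariant forms}\label{S:basics}

\subsection{Entropy and fibrations}
Let $\psi$ be a dominant rational self-map of a surface $Z$. We say that $\psi$ is \emph{fibred} if $\pi\circ\psi=\psi_B\circ\pi$, where $\pi:Z\dto B$ is a dominant map with irreducible general fibre onto a smooth projective curve and $\psi_B$ is an \emph{automorphism} of $B$. By Stein factorization, this holds as soon as $\psi$ is semi-conjugate to a birational self-map of a curve. We may always blow up $Z$ so that $\pi$ is a morphism, and we write $F_b$ for the fibre over $b$.

We use three facts about the entropy.
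\begin{enumerate}
\item[(E1)] One has $h(\psi^n)=n\,h(\psi)$. Two surface maps that are semi-conjugate by a dominant rational map have the same entropy.
\item[(E2)] If $\psi$ is fibred, then $e(\psi)$ and $\lambda(\psi)$ both equal the degree of $\psi:F_b\to F_{\psi_B(b)}$ for general $b$.
\item[(E3)] Affine automorphisms of the affine plane have zero entropy. So does the restriction of a translation of an algebraic group to an invariant surface.
\end{enumerate}
The statements on semi-conjugacies in (E1) and (E2) are special cases of the product formula of \cite{DN}. In (E3) all the iterates lie in one algebraic family, so their degrees are bounded.

\begin{lemma}\label{L:fibre}
Let $\psi$ be fibred with $h(\psi)>0$. Let $\om$ be a rational $1$-form, non-zero on the general fibre, such that $\psi^*\om=\rho\,\om$ with $\rho\in\C(B)$. Then, for general $b$, the pair $(F_b,\om|_{F_b})$ is either an elliptic curve with a holomorphic form or $(\PP^1,c\,dy/y)$. Its periods form a non-zero discrete subgroup $\Lambda_b\subset\C$, and
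\[
\rho(b)\Lambda_b\subsetneq\Lambda_{\psi_B(b)}.
\]
\end{lemma}

\begin{proof}
By (E2), the map $\psi:F_b\to F_{\psi_B(b)}$ has degree $d\ge2$. If $e_p$ is its local degree at $p$, the restrictions of $\om$ to the two fibres satisfy
\[
\ord_p\,\om+1=e_p\,(\ord_{\psi(p)}\,\om+1).
\]
On a general fibre, let $m$ be the number of zeros of $\om$ counted with multiplicity, and let $n$ be the sum of $-(\ord_p\,\om+1)$ over the poles. Summing the formula gives $m\ge dm$ and $n=dn$. So $\om|_{F_b}$ has no zero and only simple poles. Its divisor has degree $2\,\mathrm{genus}(F_b)-2$, which leaves the two stated possibilities.

In both cases, integration identifies the complement of the poles with $\C/\Lambda_b$. The map $\psi$ becomes $z\mapsto\rho(b)z+\mathrm{const}$, so $\rho(b)\Lambda_b$ has index $d$ in $\Lambda_{\psi_B(b)}$.
\end{proof}

\subsection{The Albanese map of a space of closed forms}
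In this paper a \emph{group} $G$ receiving a rational map is always a connected commutative complex algebraic group. An \emph{affine map} of $G$ is an isogeny $G\to G$, called its linear part, followed by a translation. We write $V_G$ for the space of invariant $1$-forms on $G$.

\begin{prop}\label{P:alb}
Let $V$ be a finite-dimensional space of closed rational $1$-forms on an irreducible variety $Z$. There is a rational map $\alpha:Z\dto G$ to a group with the following properties.
\begin{enumerate}
\item The map $\alpha^*$ is injective on $V_G$ and its image contains $V$. We may thus write $V\subset V_G$.
\item The map $\alpha$ does not lift through any isogeny $G'\to G$ of degree $>1$.
\item If $\psi:Z\dto Z$ is dominant and $\psi^*V=V$, then $\alpha\circ\psi=A_\psi\circ\alpha$ for an affine map $A_\psi$ of $G$.
\item If moreover $\psi^*=\zeta\cdot\mathrm{id}$ on $V$, and $P\in\Z[T]$ vanishes at $\zeta$, then the linear part $M$ of $A_\psi$ satisfies $P(M)=0$. In particular, $A_\psi$ is a translation when $\zeta=1$.
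\end{enumerate}
\end{prop}

\begin{proof}
We first recall why $V$ is pulled back from some group. Let $U\subset Z$ be a smooth affine open set on which the forms of $V$ are regular, and let $\overline U$ be a smooth projective compactification with normal crossing boundary. The space $H^1(U,\C)$ is spanned by the classes of logarithmic forms and by the image of $H^1(\overline U,\C)$ \cite[\S3.2]{De}. Logarithmic forms are pull-backs of invariant forms under the quasi-Albanese map $U\to Q$ \cite{Ii}. The classes in $H^1(\overline U,\C)$ are represented by the invariant forms on the universal vector extension $E$ of $\mathrm{Alb}(\overline U)$ \cite{MM}, and the Albanese map lifts to $U\to E$ because $U$ is affine. Finally, a closed regular form on $U$ with zero class is the differential of a regular function \cite{Gr}. Hence the forms of $V$ are pull-backs of invariant forms under a map $\alpha:Z\dto G=Q\times E\times\Ga^{\dim V}$.

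\smallskip
For any rational map $\alpha$ from $Z$ to a group, let $\langle\alpha\rangle$ be the smallest algebraic subgroup having a coset that contains the image of $\alpha$. Translate $\alpha$ so that its image contains $0$, and put $s_n(z_1,\dots,z_n)=\sum\alpha(z_i)$. The closures of the images of the $s_n$ are irreducible and increase with $n$. So they stabilize, and their limit is $\langle\alpha\rangle$, which is therefore connected. An invariant form $\eta$ satisfies $s_n^*\eta=\sum\pr_i^*\alpha^*\eta$. Consequently
\begin{equation}\label{E:gen}
\alpha^*\eta=0\quad\Longrightarrow\quad \eta|_{\langle\alpha\rangle}=0 .
\end{equation}

Replace $G$ by $\langle\alpha\rangle$. This gives (1). Next divide $G$ by the largest connected algebraic subgroup on which all the forms of $V$ vanish. These forms descend to the quotient, and we now also have:
\begin{equation}\label{E:min}
\text{$V$ vanishes on no algebraic subgroup of positive dimension.}
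\end{equation}
If $\alpha$ lifts through an isogeny $G'\to G$, then so does $s_n$, which is dominant for some fixed large $n$. Thus $\C(G')$ embeds in the algebraic closure of $\C(G)$ in $\C(Z^n)$, and the degree of the isogeny is bounded. Replacing $\alpha$ by a lift of maximal degree gives (2), and preserves (1), \eqref{E:min} and the equality $G=\langle\alpha\rangle$.

\smallskip
To prove (3), consider $R=\langle(\alpha,\alpha\circ\psi)\rangle\subset G\times G$. Both projections $R\to G$ are onto, since $\psi$ is dominant. For $\eta\in V$, view $\eta$ and $\psi^*\eta$ as elements of $V_G$. The form $\pr_1^*(\psi^*\eta)-\pr_2^*\eta$ pulls back to zero on $Z$, so it vanishes on $R$ by \eqref{E:gen}. As $\psi^*V=V$, it follows that $V$ vanishes on the kernels of both projections, regarded as subgroups of $G$. By \eqref{E:min} both projections are isogenies. A translate of $\alpha$ lifts through the first one, which is therefore an isomorphism by (2). So $R$ is the graph of an isogeny $M$, and $\alpha\circ\psi-M\circ\alpha$ is constant.

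In (4), we have $P(M)^*\eta=P(\zeta)\eta=0$ for all $\eta\in V$. So $V$ vanishes on the connected subgroup $P(M)(G)$, which is trivial by \eqref{E:min}.
\end{proof}

\section{Closed forms defining an invariant web}\label{S:V}

From now on $\phi$ and $\cW$ are as in Theorem~\ref{T:A}. Let $K=\C(X)$, and extend $\phi^*:K\to K$ to an automorphism $\sigma$ of an algebraic closure $\Kb$. The $1$-forms with coefficients in $\Kb$ make up a two-dimensional $\Kb$-vector space $\Omega$. A $k$-web on $X$ is the same thing as a set of $k$ lines in $\Omega$ that is stable under $\Gal(\Kb/K)$. The web is $\phi$-invariant when this set is also stable under $\sigma$. Let $\ell_1,\dots,\ell_k$ be the lines of $\cW$.

The aim of this section is the following statement.

\begin{prop}\label{P:V}
There is a unique two-dimensional complex vector space $V\subset\Omega$ of closed forms that contains a generator of each $\ell_j$.
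\end{prop}

\subsection{The connection form}\label{S:coframe}
Fix a basis $(dx,dy)$ of $\Omega$ with $x,y\in K$. The slopes of the $\ell_j$ in this basis generate a finite Galois extension $K_0$ of $K$. It is stable under $\sigma$, because $\sigma$ permutes the lines and $(\sigma dx,\sigma dy)$ is another basis defined over $K$.

Choose $N\ge1$ such that $\tau=\sigma^N$ fixes each line. Choose non-zero forms $\om_1\in\ell_1$ and $\om_2\in\ell_2$, defined over $K_0$, with $\om_1+\om_2\in\ell_3$. Since $\tau$ fixes these three lines, it multiplies $\om_1$ and $\om_2$ by the same function $\rho$. Let $\gamma$ be the unique $1$-form with $d\om_i=\gamma\wedge\om_i$ for $i=1,2$. Differentiating $\tau\om_i=\rho\,\om_i$, we obtain the last of the three relations
\begin{equation}\label{E:struct}
\tau\om_i=\rho\,\om_i,\qquad d\om_i=\gamma\wedge\om_i,\qquad \tau\gamma=\gamma+d\rho/\rho .
\end{equation}
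These relations persist under two operations. A linear change of $(\om_1,\om_2)$ with constant coefficients leaves $\rho$ and $\gamma$ unchanged. \emph{Rescaling} both forms by $f\in\Kb^*$ replaces $\rho$ by $\rho\,\tau(f)/f$ and $\gamma$ by $\gamma+df/f$.

\begin{lemma}\label{L:const}
A function $f\in\Kb$ fixed by a power of $\tau$ is constant. In particular, every $\tau$-invariant line of $\Omega$ is generated by a constant linear combination of $\om_1$ and $\om_2$.
\end{lemma}

\begin{proof}
Suppose that $f$ is non-constant and $\tau^nf=f$. Then $\tau^n$ defines a self-map $\psi$ of a surface with function field $K_0(f)$, and $h(\psi)>0$ by (E1). This map is fibred by the Stein factorization of $f$. The automorphism $\psi_B$ preserves the function $f$, so it has finite order. Replacing $n$ by a multiple, we may assume $\psi_B=\mathrm{id}$.

Write $df=a_1\om_1+a_2\om_2$. The map $\psi^*$ fixes $df$ and multiplies $\om_1,\om_2$ by a common function. Hence it fixes the four forms $a_i\om_j$. One of them is non-zero on the general fibre, and Lemma~\ref{L:fibre} gives $\Lambda_b\subsetneq\Lambda_b$, which is absurd.

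For the second assertion, note that the slope of a $\tau$-invariant line in the basis $(\om_1,\om_2)$ is fixed by $\tau$.
\end{proof}

\begin{lemma}\label{L:flat}
The form $\gamma$ is closed.
\end{lemma}

\begin{proof}
Write $d\gamma=\kappa\,\om_1\wedge\om_2$ and suppose $\kappa\neq0$. Rescaling by $\sqrt\kappa$ does not change $d\gamma$, and reduces us to $\kappa=1$. As $\tau$ fixes $d\gamma$, we get $\rho=\pm1$. So $\tau^2$ fixes $\om_1$, $\om_2$ and $\gamma$. By Lemma~\ref{L:const}, $\gamma=c_1\om_1+c_2\om_2$ with constants $c_1,c_2$. Then \eqref{E:struct} gives $d\gamma=\gamma\wedge\gamma=0$, a contradiction.
\end{proof}

\subsection{An algebraic integrating factor}

\begin{lemma}\label{L:factor}
There is $t\in\Kb^*$ such that $\gamma=-dt/t$.
\end{lemma}

\begin{proof}
Let $\psi$ be the map defined by $\tau$ on a surface $Z$ with function field $K_0$.

\smallskip
\emph{Suppose first that $\psi$ is fibred.} Pick a non-constant $u\in\C(B)$. The line generated by $du$ is $\tau$-invariant. By Lemma~\ref{L:const}, after a constant linear change and a rescaling, neither of which affects the statement, we may assume $\om_1=du$. Then $\rho=\psi^*du/du$ lies in $\C(B)$. Moreover $\gamma\wedge du=0$ and $d\gamma=0$, so $\gamma$ is a rational form on $B$.

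Apply Lemma~\ref{L:fibre} to $\om_2$. On a small general disc in $B$, put $t=\exp(-\int\gamma)$. The form $t\om_2$ is closed by \eqref{E:struct}, so its period group $t(b)\Lambda_b$ does not depend on $b$.

If the fibres are rational, then $\Lambda_b=2\pi i\,c(b)\Z$, where the residue $c$ is an algebraic function of $b$, and $tc$ is a non-zero constant. If they are elliptic, the invariants $g_2(\Lambda_b)$ and $g_3(\Lambda_b)$ are algebraic functions of $b$, being the coefficients of the Weierstrass equation of $(F_b,\om_2)$. By homogeneity, $t^{-4}g_2$ and $t^{-6}g_3$ are constants, not both zero. In either case $t$ is algebraic.

\smallskip
\emph{Suppose now that $\psi$ is not fibred.} On $Z\times\Gm$ consider the closed form $\eta=\gamma+ds/s$, and let $\alpha:Z\times\Gm\dto G$ be given by Proposition~\ref{P:alb} for the space $\C\eta$. The form $\eta$ is preserved by the maps
\[
(z,s)\mapsto(z,cs)\quad(c\in\C^*),\qquad\qquad (z,s)\mapsto(\psi(z),s/\rho(z)).
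\]
All of them therefore induce translations of $G$. The first family shows that
\[
\alpha(z,s)=\beta(z)+\chi(s)
\]
for a rational map $\beta:Z\dto G$ and a homomorphism $\chi:\Gm\to G$. Here $\beta^*\eta=\gamma$ and $\chi^*\eta=ds/s$. Thus $T=\chi(\Gm)$ is isomorphic to $\Gm$, and $\eta|_T=dw/(mw)$ for a multiplicative coordinate $w$ and a non-zero integer $m$.

The last map shows that $\beta$ modulo $T$ semi-conjugates $\psi$ to a translation of $G/T$. The closure of the image of $Z$ in $G/T$ is not a surface, by (E1) and (E3). It is not a curve, since $\psi$ is not fibred. So $\beta$ takes its values in one coset of $T$. Hence $\gamma=df/(mf)$ for some $f\in K_0^*$, and we take $t=f^{-1/m}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:V}]
Rescale by $t$, so that $\gamma=0$. Then $V=\C\om_1+\C\om_2$ consists of closed forms, and it contains a generator of each $\ell_j$ by Lemma~\ref{L:const}.

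Any other such space has a basis $(f_1\om_1,f_2\om_2)$ and contains a generator of $\ell_3$. This forces $f_1/f_2$ to be constant, so the space is $f_1V$. Closedness gives $df_1\wedge\om_1=df_1\wedge\om_2=0$, so $f_1$ is constant.
\end{proof}

\section{Proof of Theorem~\ref{T:A}}\label{S:proof}

Let $(\om_1,\om_2)$ be a basis of $V$. By uniqueness, $V$ is stable under $\sigma$ and under $\Gal(\Kb/K)$. The automorphism $\tau=\sigma^N$ fixes three distinct lines of $V$, so it acts on $V$ by a scalar $\zeta\in\C^*$.

\subsection{Parallel webs}
Near a general point of $X$, local primitives of $\om_1$ and $\om_2$ are coordinates in which all the forms of $V$ have constant coefficients. So $\cW$ is parallelizable.

The subgroup of $\mathrm{PGL}(V)$ generated by $\sigma$ and $\Gal(\Kb/K)$ permutes the $k\ge3$ points defined by the $\ell_j$, so it is finite. Each of its orbits in $\PP(V)$ gives a finite set of lines of $\Omega$ stable under $\sigma$ and $\Gal(\Kb/K)$, that is, a $\phi$-invariant web on $X$. Distinct orbits give distinct webs. This is the required one-parameter family.

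\subsection{The group has dimension two}
The coefficients of the forms of $V$ in the basis $(dx,dy)$ generate a finite Galois extension $L$ of $K$. It is stable under $\sigma$, for the same reason as $K_0$. Let $Z$ be a surface with function field $L$, and put $H=\Gal(L/K)$. Let $\hat\phi:Z\dto Z$ be the lift of $\phi$ defined by $\sigma$, and put $\psi=\hat\phi^N$.

Let $\alpha:Z\dto G$ be given by Proposition~\ref{P:alb} for the space $V$. Each $\theta\in H\cup\{\hat\phi,\psi\}$ preserves $V$, and so induces an affine map $A_\theta$ of $G$.

\begin{lemma}\label{L:dim}
One has $V_G=V$. Hence $\dim G=2$ and $\alpha$ is dominant.
\end{lemma}

\begin{proof}
Suppose $V_G\neq V$, and choose $\eta\in V_G\setminus V$ whose class in $V_G/V$ is an eigenvector of $\psi^*$, with eigenvalue $\mu\ne0$. Write $\eta=f_1\om_1+f_2\om_2$. One of the two coefficients, say $f$, is non-constant, and
\[
\psi^*f=(\mu/\zeta)f+\mathrm{const}.
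\]
So $\psi$ is fibred. Apply Lemma~\ref{L:fibre} to a form of $V$ that is non-zero on the general fibre. This form is closed, so $\Lambda_b$ is independent of the general point $b$, and $\zeta\Lambda_b\subsetneq\Lambda_b$. It follows that $|\zeta|>1$, and that $\zeta$ is an integer or an imaginary quadratic integer.

By Proposition~\ref{P:alb}(4), the minimal polynomial of $\zeta$ annihilates $\psi^*$ on $V_G$. So $\psi^*$ is diagonalizable on $V_G$, with eigenvalues in $\{\zeta,\bar\zeta\}$. We may therefore choose $\eta$ to be an eigenvector, and then
\[
\psi^*f=cf\qquad\text{with } |c|=1 .
\]
By Lemma~\ref{L:const}, $c$ is not a root of unity.

The form $df/f$ is $\psi$-invariant. If $p$ is one of its non-zero coefficients in the basis $(\om_1,\om_2)$, then $\psi^*p=p/\zeta$. The monomials $f^ip^j$ are eigenvectors of $\psi^*$ with pairwise distinct eigenvalues $c^i\zeta^{-j}$, so they are linearly independent. Thus $(f,p)$ is a dominant map to the plane that semi-conjugates $\psi$ to a linear map. This contradicts (E1) and (E3).

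Finally, $\alpha$ is dominant because $\om_1\wedge\om_2\neq0$.
\end{proof}

\subsection{The branch curve}
Let $Y$ be the normalization of $G$ in $L$, so that $\alpha:Y\to G$ is a finite morphism. Each $\theta\in H\cup\{\hat\phi,\psi\}$ is a morphism of $Y$, because $\alpha\circ\theta=A_\theta\circ\alpha$ is a morphism and $Y$ is normal. Let $D\subset G$ be the branch locus of $\alpha$. As $Y$ is normal and $G$ is smooth, $D$ is empty or a curve, by purity of the branch locus.

\begin{lemma}\label{L:branch}
For each such $\theta$ one has $A_\theta^{-1}(D)=D$.
\end{lemma}

\begin{proof}
Let $M$ be the linear part of $A_\theta$, and put
\[
Y'=\{(y,g)\in Y\times G:\ \alpha(y)=A_\theta(g)\}.
\]
The first projection $Y'\to Y$ is an \'etale Galois cover with group $\ker M$. If $J\subset\ker M$ is the stabilizer of a connected component, then $\alpha$ lifts through the isogeny $G/J\to G$ induced by $M$. So $J=\ker M$ by Proposition~\ref{P:alb}(2), and $Y'$ is normal and irreducible.

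The second projection $Y'\to G$ is finite of degree $\deg\alpha$, with branch locus $A_\theta^{-1}(D)$. Its composition with $(\theta,\alpha):Y\to Y'$ is $\alpha$. Hence $(\theta,\alpha)$ is finite of degree one, so it is an isomorphism, and the two branch loci coincide.
\end{proof}

We shall use the structure theorem of Chevalley: every group is an extension of an abelian variety by some $\Ga^r\times\Gm^s$, see \cite[Chapter~III]{Se}. In particular, a simply connected group is a vector group.

\begin{lemma}\label{L:product}
If $D\neq\emptyset$, then up to a translation $G=\Ga\times S$ and $D=\{0\}\times S$, where $S$ is $\Gm$ or an elliptic curve.
\end{lemma}

\begin{proof}
Write $G=\C^2/\Lambda$ by means of the exponential map. Since $V_G=V$, the linear part of $A_\psi$ is multiplication by $\zeta$, so $\zeta\Lambda\subset\Lambda$. By (E1) we have $h(A_\psi)>0$. By (E3) it follows that $\Lambda\neq0$ and that $\zeta$ is not a root of unity. As $\Lambda$ is discrete, $|\zeta|>1$.

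We have $A_\psi^{-n}(D)=D$ for all $n$. So the preimage of $D$ in $\C^2$ is invariant under translation by $\bigcup_n\zeta^{-n}\Lambda$, which is dense in the real span of $\Lambda$. Being an analytic curve, this preimage is invariant under the complex span $\C\Lambda$. Hence $\C\Lambda$ is a line, and $S=\C\Lambda/\Lambda$ is the identity component of the stabilizer of $D$. In particular $S$ is an algebraic subgroup. It is not simply connected, so it is $\Gm$ or an elliptic curve.

The quotient $G/S$ is simply connected, so it is $\Ga$. Abelian varieties and tori have no non-zero homomorphism to $\Ga$. By the structure theorem, some subgroup $\Ga\subset G$ thus maps isomorphically onto $G/S$, and $G=\Ga\times S$.

Now $D=D_0\times S$, where $D_0\subset\C$ is a finite set invariant under a map $x\mapsto\zeta x+\mathrm{const}$. Since $|\zeta|>1$, the set $D_0$ is the fixed point of this map.
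\end{proof}

\subsection{The Latt\`es structure}
Put $G^\circ=G\setminus D$. We claim that $G^\circ$ has a group structure for which all the $A_\theta$ are affine. This is clear if $D$ is empty. Otherwise $G^\circ=\Gm\times S$ by Lemma~\ref{L:product}. There is no non-zero algebraic homomorphism between $\Ga$ and $S$ in either direction, so each $A_\theta$ is the product of an affine map of $\Ga$ and an affine map $A_S$ of $S$. As it preserves $D$, it has the form $(x,y)\mapsto(ax,A_S(y))$. This is an affine map of $\Gm\times S$, and the claim follows.

The surface $Y^\circ=\alpha^{-1}(G^\circ)$ is a connected finite \'etale cover of $G^\circ$. Hence $Y^\circ=\C^2/\Lambda^\circ$, where $\C^2$ is now the Lie algebra of $G^\circ$ and $\Lambda^\circ$ is a discrete group of translations. By Lemma~\ref{L:branch}, each $\theta\in H\cup\{\hat\phi\}$ maps $Y^\circ$ to itself. Its lifts to $\C^2$ are also lifts of $A_\theta|_{G^\circ}$, so they are affine.

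Let $\Gamma$ be the group of all lifts of elements of $H$. It is a group of affine transformations containing $\Lambda^\circ$ with finite index, so it is discrete and acts properly on $\C^2$. The quotient
\[
\cU=\C^2/\Gamma=Y^\circ/H
\]
is a normal quasi-projective surface with function field $L^H=K$. It is therefore Zariski open in a normal projective model of $X$. Since $\sigma$ restricts to $\phi^*$ on $K$, the morphism $\hat\phi$ descends to $\phi:\cU\to\cU$, and this map lifts to an affine map of $\C^2$. So $\phi$ is Latt\`es-like, and Theorem~\ref{T:A} is proved. \qed

\begin{remark}
The curve $D$ can be non-empty. The map $(x,y)\mapsto(2x,y^4)$ multiplies both $d(x^2)$ and $dy/y$ by $4$, so it preserves every web defined by constant combinations of these two forms. Here $\alpha(x,y)=(x^2,y)\in\Ga\times\Gm$, and the map is affine in the coordinates $(\log x,\log y)$.
\end{remark}

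\begin{remark}\label{R:model}
Let $X$ be the blow-up of an abelian surface at a point $p$, and let $\phi$ be induced by multiplication by $2$. This map has positive entropy and preserves all linear webs. The iterate $\phi^n$ is indeterminate at each $q\neq p$ with $2^nq=p$, and as $n$ varies these points are Zariski dense. So no non-empty Zariski open subset of $X$ is mapped holomorphically to itself. This is why a change of model must be allowed in Theorem~\ref{T:A}.
\end{remark}

\end{document}
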